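# Line shape of the giant Andreev backscattering peak in a junction of arbitrary width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The angular distribution of Andreev reflection from a diffusive normal-metal–superconductor junction is derived without the isotropy assumption of random-matrix theory. For any shape of the junction, the backscattering peak exceeds the background by a factor $(\pi^2/8)G/G_0$, where $G$ is the conductance and $G_0=2e^2/h$. Its line shape is the diffraction pattern of the current density on the entrance face. In a slab of width $W$ and length $L$ the peak stays one mode wide for all $W/L$, contrary to the expected broadening over $W/L$ modes. A magnetic field deflects the peak, and suppresses it on the scale $\hbar/eL^2$ rather than $h/eLW$. The absence of broadening and the deflection are also proved rigorously for a tight-binding model.

---

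A disordered normal metal (N) backed by a superconductor (S) returns part of an incident electron beam as holes, preferentially along the direction of incidence. Beenakker, Melsen, and Brouwer [1] discovered that this backscattering peak exceeds the background by a factor of order $G/G_0$. Its effect on the resistance of a point contact has been observed [2], and it has a counterpart in optical phase conjugation [3]. The theory of Refs. [1,3] takes the transmission eigenvectors to be uniformly distributed over the unitary group. This isotropy assumption requires $W\lesssim L$. In a wider junction the peak was expected to spread over $W/L$ modes [1], so that its angular width would saturate at $1/k_{\rm F}L$ [4]. Here we remove the assumption and find that no such spreading occurs. We obtain the angular distribution for a junction of any shape, Eqs. (12) and (13), as well as the correlations and the field dependence of the peak in a slab.

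How can distant parts of a wide sample cooperate to form a peak of angular width $1/k_{\rm F}W$? The giant peak is the square of the *mean* reflection amplitude, which has the symmetry of the ensemble and therefore conserves transverse momentum. What must be shown is that this amplitude is large and that its fluctuations do not add a broader peak. We first give exact inequalities for a single sample, then a quasiclassical calculation to leading order in the diffusive regime, and finally a proof for a lattice model. Quasiclassical methods have been used before to find the transmission eigenvalue density for any shape [5] and, recently, the mean radiance of transmission eigenchannels [6]. Those quantities follow from one averaged Green function. The angular distribution requires second moments of individual matrix elements.

We consider a clean lead $x<0$ in $d=2$ or $3$ dimensions, with periodic boundary conditions on its cross section ${\cal A}=W^{d-1}$. The $N$ propagating modes have transverse wave functions $\phi_n({\bf y})={\cal A}^{-1/2}e^{i{\bf q}_n\cdot{\bf y}}$, and $\mu_n$ is the cosine of their angle with the $x$ axis. The lead ends at the entrance face $x=0$ of a phase-coherent disordered metal, which is in ideal contact with a superconductor at a distance of order $L$. By a *slab* we mean that the metal fills $0<x<L$ and the superconductor fills $x>L$. The excitation energy $\varepsilon$ is far below the gap.

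Let $r_{nm}$ be the amplitude for an electron in mode $m$ to return as a hole with transverse wave function $\phi_n$. A hole moves against its wave vector, so $n=m$ is exact backscattering. At $\varepsilon=0$, and in a real basis, one has [1,7]

$$
r=-i\,s_{12}^{*}(1+s_{22}s_{22}^{*})^{-1}s_{21},\qquad G=2G_0\sum_{n,m}|r_{nm}|^2 . \tag{1}
$$

The $s_{ij}$ are the blocks of the normal-state scattering matrix, with 1 the lead and 2 the side of the superconductor. The second relation also holds at $\varepsilon\neq0$, for the differential conductance at voltage $\varepsilon/e$.

We begin with $\varepsilon=0$ and zero magnetic field $B$. With $t\equiv s_{21}$, time-reversal symmetry gives $s_{12}^*=t^\dagger$ and $s_{22}s_{22}^*=1-tt^\dagger$. Hence

$$
K\equiv ir=t^\dagger t\,(2-t^\dagger t)^{-1}. \tag{2}
$$

Since $0\le t^\dagger t\le1$, the Hermitian matrix $K$ satisfies $K^2\le K$ and $\frac12t^\dagger t\le K\le t^\dagger t$. For mode $m$, define the backscattering probability $P_m=K_{mm}^2$, the total Andreev reflection probability $R_m=(K^2)_{mm}$, and the normal-state transmission probability $T_m=(t^\dagger t)_{mm}$. The diagonal elements of the matrix inequalities give

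$$
\max\left(R_m,\tfrac12T_m\right)\le\sqrt{P_m}\le T_m . \tag{3}
$$

This extends to multiple Andreev reflections the reciprocity relation for a single phase conjugation [8].

Denote an average over $m$ by a bar. Eq. (3) implies $\bar P\ge\bar R^2$, with $\bar R=G/2NG_0$. The mean off-diagonal probability is $\bar P_{\rm off}=(\bar R-\bar P)/(N-1)$, so

$$
\frac{\bar P}{\bar P_{\rm off}}\ \ge\ \frac{(N-1)\,G}{2NG_0-G}. \tag{4}
$$

Equality holds if $K$ is a projector with constant diagonal. The peak is therefore giant in every sample with $G\gg G_0$, without any averaging over disorder.

Eq. (3) also limits the width. The number of modes $n$ with $|r_{nm}|^2\ge\frac12P_m$ is at most $2R_m/P_m\le4/T_m$. For the disorder-averaged distribution the bound is $4/\langle T_m\rangle$, because $\langle R_m\rangle\le\langle K_{mm}\rangle$ and $\langle P_m\rangle\ge\langle K_{mm}\rangle^2$. By Ohm's law this number does not grow with $W$, which already rules out a broadening over $W/L$ modes in a sufficiently wide slab.

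To find the line shape we take Gaussian white-noise disorder with mean free path $\ell$. We assume that $1/k_{\rm F}\ll\ell\ll L$, that the shape is smooth on the scale $\ell$, and that localization corrections are small. We allow for $\varepsilon$ and $B$, provided that they have a negligible effect over a distance $\ell$. The field is confined to the disordered metal, and the vector potential ${\bf A}$ vanishes in the lead.

To leading order, $\langle r_{nm}r^*_{n'm'}\rangle$ consists of three terms: the product of the mean amplitudes in the self-consistent Born approximation, the ladder diagrams, and the maximally crossed diagrams. Other diagrams are small in $1/k_{\rm F}\ell$ or in the inverse dimensionless conductance.

The crossed diagrams, which produce the cone in normal reflection, drop out. They carry the sum of the incoming and outgoing wave vectors, and have a diffusion pole only if that sum is small compared to $1/\ell$. The wave vector of an outgoing hole points *into* the metal. The sum thus has $x$ component $k_{\rm F}(\mu_m+\mu_{n'})$, which is large except at grazing angles.

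For the other two terms we need the Boltzmann equation in the layer of thickness $\ell$ behind the entrance,

$$
\ell\,\hat{\bf n}\cdot\nabla f=\langle f\rangle_{\hat{\bf n}}-f , \tag{5}
$$

where $\langle\cdots\rangle_{\hat{\bf n}}$ is the average over directions. We use two classical results on this half-space (Milne) problem [9].

(i) If nothing is incident and $\langle f\rangle_{\hat{\bf n}}$ has slope $f'$ for $x\gg\ell$, the emerging intensity is $l\,w(\mu)f'$.

(ii) If an intensity $I(\mu)$ is incident and $f$ stays bounded, then $f\to N^{-1}\sum_m w_mI(\mu_m)$ for $x\gg\ell$.

The escape function $w_m=w(\mu_m)$ is normalized by $\sum_mw_m=N$. The length $l$ is such that a slab has Drude conductance $G_0Nl/L$, as in Ref. [1]. Explicitly,

$$
\begin{aligned}
&d=2:\quad l=\tfrac{\pi}{2}\ell,\quad w=\tfrac{\sqrt2}{\pi}H,\quad \lambda(k)=(1+k^2)^{-1/2},\\
&d=3:\quad l=\tfrac43\ell,\quad w=\tfrac{\sqrt3}{4}H,\quad \lambda(k)=k^{-1}\arctan k,\\
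&\ln H(\mu)=-\frac{\mu}{\pi}\int_0^\infty dk\,\frac{\ln[1-\lambda(k)]}{1+k^2\mu^2}.
\end{aligned}\tag{6}
$$

We first compute the mean amplitude. The mean scattering state for incidence along $\hat{\bf n}$ is $e^{ik_{\rm F}\hat{\bf n}\cdot{\bf r}}(u,v)$, with slowly varying electron and hole components. The self-energy is $-i(\hbar v_{\rm F}/2\ell)Q$, where $Q$ is the angular average of the retarded quasiclassical Green function. In the layer,

$$
2\ell\,\hat{\bf n}\cdot\nabla\begin{pmatrix}u\\v\end{pmatrix}=-Q\begin{pmatrix}u\\v\end{pmatrix},\qquad Q=\begin{pmatrix}{\cal G}&\tilde F\\F&-{\cal G}\end{pmatrix}. \tag{7}
$$

The ratio $\gamma=v/u$ therefore obeys

$$
\ell\,\hat{\bf n}\cdot\nabla\gamma={\cal G}\gamma-\tfrac12F+\tfrac12\tilde F\gamma^2 . \tag{8}
$$

This is the Riccati form of the Eilenberger equation [10]. Self-consistency requires $F=\langle2\gamma/(1+\gamma\tilde\gamma)\rangle_{\hat{\bf n}}$, with $\tilde\gamma$ the particle-hole partner of $\gamma$. If $\hat{\bf n}$ points into the lead, then $\gamma=0$ at $x=0$, because no holes are incident. If $\hat{\bf n}$ points into the metal, then $\gamma$ at $x=0$ is the local mean Andreev amplitude.

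In the layer $F$ and $\gamma$ are of order $\ell/L$, so we may linearize, with ${\cal G}=1$. The function $f({\bf r},\hat{\bf n})=2\gamma({\bf r},-\hat{\bf n})$ then satisfies Eq. (5), with $\langle f\rangle_{\hat{\bf n}}=F$ and nothing incident. By (i), the amplitude at the entrance is $\gamma=\frac12l\,w(\mu)\,\partial_xF$. We project the reflected wave $\gamma\phi_m$ on $\phi_n$ and find, up to a constant phase,

$$
\langle r_{nm}\rangle=\tfrac12\,l\,w_m\int d{\bf y}\,\phi_n^*\phi_m\,\partial_xF\big|_{x=0}. \tag{9}
$$

Here $F=e^{i\chi}\sin\theta$ is the solution outside the layer, which obeys the Usadel equation [11]

$$
\nabla^2\theta={\bf p}^2\sin\theta\cos\theta-\frac{2i\varepsilon}{\hbar D}\sin\theta,\qquad\nabla\cdot({\bf p}\sin^2\theta)=0, \tag{10}
$$

with ${\bf p}=\nabla\chi-2e{\bf A}/\hbar$ and $D$ the diffusion constant. At the entrance $\theta=0$. At the superconductor $\theta=\pi/2$, and $\chi$ is fixed by the phase of the order parameter. The normal components of $\nabla\theta$ and ${\bf p}$ vanish at insulating boundaries. Since $F$ varies slowly, only $|{\bf q}_n-{\bf q}_m|\ll1/\ell$ contributes to Eq. (9), and there $w_n\approx w_m$.

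We next sum the ladder diagrams. They give the outgoing density matrix $\langle r\varrho r^\dagger\rangle$ for an incident density matrix $\varrho$, and their sum is the Keldysh component of the Eilenberger equation [11]. This is a linear kinetic equation for the electron and hole occupations $f_e$ and $f_h$, with the Wigner function of $\varrho$ as the incident distribution. In the layer $f_e$ and $f_h$ obey Eq. (5) separately, since their coupling is of second order in $F$. By (ii), an incident intensity $I(\mu)e^{i{\bf q}\cdot{\bf y}}$ with $q\ell\ll1$ sets the boundary values

$$
f_e=f_0\,e^{i{\bf q}\cdot{\bf y}},\qquad f_h=0,\qquad f_0=N^{-1}\sum_mw_mI(\mu_m), \tag{11}
$$

for the diffusion equations in the interior. By (i), the emerging hole intensity is $l\,w(\mu)\,\partial_xf_h$. It is of order $\ell/L$, while the neglected coupling in the layer is of order $(\ell/L)^2$.

A single incident mode has ${\bf q}=0$ and $f_0=w_m/N$. The ladder contribution to $\langle|r_{nm}|^2\rangle$ is therefore a constant times $w_nw_m$. The constant is fixed by the sum rule in Eq. (1), to which the mean amplitudes contribute only a fraction of order $\ell/L$. We arrive at

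$$
\langle|r_{nm}|^2\rangle=w_nw_m\left[\frac{G}{2G_0N^2}+\frac{l^2}{4}\left|\int d{\bf y}\,\phi_n^*\phi_m\,\partial_xF\big|_{x=0}\right|^2\right]. \tag{12}
$$

Each of the two terms is correct to leading order, for any shape and any $W/L$.

At $\varepsilon=B=0$, with a uniform superconducting phase, Eq. (10) reduces to Laplace's equation [5]. Its solution is $\theta=\frac\pi2U$, where $U$ is the normal-state potential that rises from 0 at the entrance to 1 at the superconductor. The normal-state current density on the entrance face is $j({\bf y})\propto\partial_xU$. The conductance equals its normal-state value [5], $G/G_0\equiv g=(Nl/{\cal A})\int d{\bf y}\,\partial_xU$. Substitution into Eq. (12) gives

$$
\langle|r_{nm}|^2\rangle=\frac{g\,w_nw_m}{2N^2}\left[1+\frac{\pi^2}{8}\,g\,|\rho({\bf q}_n-{\bf q}_m)|^2\right],\qquad
\rho({\bf q})=\frac{\int d{\bf y}\,j\,e^{-i{\bf q}\cdot{\bf y}}}{\int d{\bf y}\,j}. \tag{13}
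$$

Since $\rho(0)=1$, the ratio of peak to background is $\pi^2g/8$, whatever the shape and the angle of incidence.

In a slab $j$ is uniform and $g=Nl/L$, so

$$
\langle|r_{nm}|^2\rangle=w_nw_m\left[\frac{l}{2NL}+\left(\frac{\pi l}{4L}\right)^2\delta_{nm}\right]. \tag{14}
$$

The peak is one mode wide for every $W/L$. Setting $w=1$ reproduces the result of Ref. [1], but the factor $w^2$ is present even for $W<L$. At normal incidence it equals $1.59$ for $d=3$. For $d=2$ it equals $(2/\pi)^2e^{4{\rm C}/\pi}=1.30$, with ${\rm C}$ Catalan's constant.

Specular side walls, in two dimensions, do not change Eq. (14). The two plane waves in a standing wave have the same $\mu$, hence the same mean amplitude. The intensity modulations $\cos2q_my$ of different modes are orthogonal, so they do not affect the ladder for $n\ne m$.

The peak does broaden if the superconductor covers only part of the face $x=L$, the rest being insulating. The Fourier components of $U$ are proportional to $\sinh qx$, so those of $\partial_xU$ are proportional to $\cosh qx$. Let $\rho_{\rm S}$ be defined like $\rho$, but on the face $x=L$. The current density there has a fixed sign, by the maximum principle, so $|\rho_{\rm S}|\le1$. It follows that

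$$
|\rho({\bf q})|^2=\frac{|\rho_{\rm S}({\bf q})|^2}{\cosh^2qL}\le\frac{1}{\cosh^2qL}. \tag{15}
$$

A width of $W/L$ modes is thus an upper limit for all patterns of contacts. It is reached by a single contact much smaller than $L$.

In the slab itself, the scale $W/L$ appears in the correlations. At $\varepsilon=B=0$ the combinations $f_\pm=f_e\pm f_h$ obey [11]

$$
\nabla^2f_-=0,\qquad\nabla\cdot(\cos^2\theta\,\nabla f_+)=0,\qquad\theta=\pi x/2L . \tag{16}
$$

At $x=L$ both $f_-$ and the current $\cos^2\theta\,\partial_xf_+$ vanish. At $x=0$, Eq. (11) gives $f_\pm=f_0e^{i{\bf q}\cdot{\bf y}}$. Put $s=qL$ and $\kappa^2=s^2-\pi^2/4$. The first equation gives $L\,\partial_xf_-=-f_-\,s\coth s$ at the entrance. In the second, $\varphi=f_+\cos\theta$ satisfies $L^2\partial_x^2\varphi=\kappa^2\varphi$. The current at $x=L$ equals $\pi\varphi/2L$, so $\varphi$ vanishes there, and $L\,\partial_xf_+=-f_+\,\kappa\coth\kappa$ at the entrance.

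Inserting $f_h=\frac12(f_+-f_-)$ into the emerging intensity $l\,w\,\partial_xf_h$, we obtain the covariance of $\delta r=r-\langle r\rangle$,

$$
\begin{aligned}
&\langle\delta r_{nm}\,\delta r^*_{n'm'}\rangle=\delta_{{\bf q}_n-{\bf q}_{n'},\,{\bf q}_m-{\bf q}_{m'}}\,\frac{l\,w_nw_m}{2NL}\,{\cal F}(|{\bf q}_m-{\bf q}_{m'}|L),\\
&{\cal F}(s)=s\coth s-\sqrt{s^2-\pi^2/4}\,\coth\sqrt{s^2-\pi^2/4},
\end{aligned}\tag{17}
$$

valid for $|{\bf q}_m-{\bf q}_{m'}|\ell\ll1$. One has ${\cal F}(0)=1$, in agreement with the background in Eq. (14), and ${\cal F}\to\pi^2/8s$ for $s\gg1$.

Eq. (17) is the Andreev analogue of the angular memory effect [12]. The peak amplitude $K_{mm}=\sqrt{P_m}$ has relative variance $8/\pi^2g$, and its values at two angles of incidence have correlation coefficient ${\cal F}$. It is the *fluctuations* of the peak height that are correlated over $W/L$ modes. As a check, the relative covariance tends to $1/gs$ for $s\gg1$, which is the known tail of the long-range correlation of total transmission [9].

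A weak structure of width $1/L$ may enter the mean distribution at higher order, through the two-ladder diagrams that describe conductance fluctuations. It is lower than the background by the inverse dimensionless conductance of a piece of slab of width $L$. We have not computed its shape.

We now apply a magnetic field to the slab at $\varepsilon=0$, with ${\bf A}=Bx\,\hat{\bf y}$ for $0<x<L$. The superconductor carries no current, so $\chi=q_By$ with $q_B=2eBL/\hbar$. For periodicity we take $BLW$ to be a multiple of $h/2e$. Eq. (10) is solved by $F=e^{iq_By}\sin\theta$, where $\theta$ depends only on $\xi=1-x/L$:

$$
\frac{d^2\theta}{d\xi^2}=b^2\xi^2\sin\theta\cos\theta,\qquad b=\frac{2e|B|L^2}{\hbar}. \tag{18}
$$

The conductance is unchanged to leading order [1], and Eq. (12) becomes

$$
\langle|r_{nm}|^2\rangle=\frac{g\,w_nw_m}{2N^2}\left[1+\frac{\pi^2}{8}\,g\,{\cal P}(b)\,\delta_{{\bf q}_n,\,{\bf q}_m+q_B\hat{\bf y}}\right],\qquad{\cal P}=\left(\frac{2L}{\pi}\,\partial_x\theta\right)^2_{x=0}. \tag{19}
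$$

For $b\ll1$, one iteration of Eq. (18) gives $L\,\partial_x\theta=\frac\pi2-\frac12b^2\int_0^1\xi^3\sin\pi\xi\,d\xi$ at the entrance. For $b\gg1$ the equation is linear except for $\xi\lesssim b^{-1/2}$. Its decaying solution is a $b$-independent constant times $(b\xi^2)^{-1/4}e^{-b\xi^2/2}$, and the boundary condition at the entrance doubles the slope. Hence

$$
{\cal P}\simeq1-\frac{2(\pi^2-6)}{\pi^4}\,b^2\quad(b\ll1),\qquad{\cal P}\propto b^{3/2}e^{-b}\quad(b\gg1). \tag{20}
$$

In the isotropic theory the peak disappears at $B_c=h/eLW$. According to Eq. (19), that is only the field at which it leaves the diagonal. For $W\gg L$ the peak moves by $2B/B_c$ modes, initially at full height, and it sinks into the background only at $b\simeq\ln g$. The scale $\hbar/eL^2$ is familiar from the proximity effect in wide junctions [13]. The simulation of Ref. [1] showed no peak at $b=40\pi$, consistent with Eq. (20). A nonzero $\varepsilon$ leaves $\theta$ independent of ${\bf y}$, so it changes the height of the peak but not its width.

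The absence of broadening and the deflection can be proved without any diagrammatic approximation. We take a tight-binding model on $\mathbb Z\times\mathbb Z_W^{d-1}$, with unit lattice constant, unit hopping along $x$, and uniform nearest-neighbor hopping within each layer. The layers $x=1,\dots,L$ have independent, identically distributed site energies in $[-V_0,V_0]$, with $V_0$ arbitrary. In the clean leads on both sides we require that all $N=W^{d-1}$ modes propagate. For transverse hopping $t_\perp>0$ in the leads this means $|E_{\rm F}|+2(d-1)t_\perp<2$. The matrix $r$ is given by Eq. (1) in the site basis.

We now use the gauge $A_y=B(x-L)$ for $0\le x\le L$, continued as a constant into each lead, and label the modes by canonical momentum. In the entrance lead, an electron and a hole with the same label then differ in kinetic wave vector by $q_B$. The claim is that there are positive constants $c$, $C$, $B_1$, *independent of $W$*, and numbers $p_m$, such that for all $n$, $m$ and $|B|\le B_1$,

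$$
0\le\langle|r_{nm}|^2\rangle-p_m\delta_{nm}\le C/N,\qquad p_m\ge c . \tag{21}
$$

For the proof, call a matrix $X$ on the cross section *local* if $|X_{{\bf y}{\bf y}'}|\le a\,e^{-\alpha|{\bf y}-{\bf y}'|}$. The distance is taken on the torus, and $a,\alpha>0$ must not depend on $W$, $B$, or the site energies. Local matrices have bounded row sums, column sums, and norms. Their sums, products, complex conjugates, and adjoints are local.

The inverse of a local matrix is local as well, if $\|X^{-1}\|$ is bounded by a constant $\Lambda$. This is the Combes–Thomas argument [14]. Let $Y$ be diagonal with entries $e^{\beta|{\bf y}-{\bf y}_0|}$. The absolute row and column sums of $YXY^{-1}-X$ are of order $\beta$, so its norm is below $1/2\Lambda$ for some $\beta>0$ independent of $W$. Then $\|YX^{-1}Y^{-1}\|\le2\Lambda$, which gives $|(X^{-1})_{{\bf y}{\bf y}_0}|\le2\Lambda e^{-\beta|{\bf y}-{\bf y}_0|}$.

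The Schrödinger equation reads $\psi_{x+1}+\psi_{x-1}=(H_x+V_x-E_{\rm F})\psi_x$, with $H_x$ the transverse hopping matrix and $V_x$ the diagonal matrix of site energies. In each lead,

$$
\psi_x=(\sin k)^{-1/2}\left(e^{ikx}a_++e^{-ikx}a_-\right),\qquad2\cos k=H_x-E_{\rm F}. \tag{22}
$$

Because all modes propagate, $k$ is an analytic periodic function of the transverse wave vector, with $\sin k$ bounded away from zero. The map from $a_\pm$ to the wave function in two adjacent layers is therefore local, and so is its inverse. The transfer matrix $M$ is a product of two such maps and $L$ nearest-neighbor factors, so its blocks are local. They determine

$$
s_{21}=(M_{11}^\dagger)^{-1},\qquad s_{12}=M_{22}^{-1},\qquad s_{22}=M_{12}M_{22}^{-1}. \tag{23}
$$

The two inverses have norm at most one, by unitarity, so all three matrices are local. The smallest transmission eigenvalue is $\|M_{22}\|^{-2}$, which exceeds a constant $T_0>0$. Hence $\|s_{22}\|^2\le1-T_0$, and $(1+s_{22}s_{22}^*)^{-1}$ has norm at most $1/T_0$ and is local. Thus $r$ is built from local matrices by a number of operations that does not depend on $W$.

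We differentiate $r$ with respect to one site energy $V_{x{\bf y}}$, using the product rule and $\partial X^{-1}=-X^{-1}(\partial X)X^{-1}$. The derivative is a sum of a bounded number of terms $X|{\bf y}\rangle\langle{\bf y}|X'$, with $X$ and $X'$ local. A plane wave has components of modulus $N^{-1/2}$, so $|\partial r_{nm}/\partial V_{x{\bf y}}|\le C_1/N$ for a constant $C_1$.

The Efron–Stein inequality [15] bounds the variance of a function of independent variables by half the sum of its mean squared changes when one variable is resampled. There are $LN$ site energies, so

$$
\langle|r_{nm}|^2\rangle-|\langle r_{nm}\rangle|^2\le\tfrac12LN\,(2V_0C_1/N)^2\equiv C/N . \tag{24}
$$

The ensemble is invariant under transverse translations, so $\langle r\rangle$ is diagonal, and we set $p_m=|\langle r_{mm}\rangle|^2$. At $B=0$, Eq. (2) gives $|\langle r_{mm}\rangle|\ge\frac12\langle T_m\rangle\ge\frac12T_0$. The $B$ derivatives of $H_x$ and $k$ are bounded independently of $W$, so the same differentiation rules give $\|\partial r/\partial B\|\le C_2$. Therefore $p_m\ge(T_0/4)^2$ for $|B|\le B_1\equiv T_0/4C_2$. This proves Eq. (21).

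Eq. (21) holds for any length and any strength of the disorder. It shows that, as $W\to\infty$, a single mode keeps a finite probability while all others have probability at most $C/N$. It also shows that this peak survives up to a field that does not decrease with $W$. The constants in the proof deteriorate exponentially with $L$, so their actual size in the diffusive regime has to be taken from Eqs. (14) and (19).

In conclusion, the giant backscattering peak does not depend on isotropy, and it is not broadened by the width of the junction. Its contrast in a diffusive metal is $\pi^2G/8G_0$ for any shape, and its line shape images the current distribution on the entrance face. The narrow width has a direct consequence in real space. For a slab at $\varepsilon=B=0$, the matrix $\langle K\rangle$ is diagonal and positive, and the phases that electrons and holes acquire in the clean lead cancel. A wave emitted from a point in the lead is therefore refocused on that point with an amplitude of order $l/L$, however far the point is from the entrance. A ballistic point contact placed well in front of a wide junction could test this prediction.
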